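\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assu}[theorem]{Assumptions}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathtt{O}}
\newcommand{\CC}{\mathtt{C}}
\newcommand{\Fact}{\mathtt{Fact}}
\newcommand{\ggGrc}{\mathtt{ggGrc}}
\newcommand{\RTr}{\mathtt{RTr}}
\newcommand{\Whe}{\mathtt{Whe}}
\newcommand{\oM}{\mathcal{M}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oN}{\mathcal{N}}
\newcommand{\oJ}{\mathcal{J}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cat}{\mathbb{A}}
\newcommand{\Kos}{\mathsf{K}}
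\newcommand{\BB}{\mathsf{B}}
\newcommand{\term}{\mathsf{1}}
\newcommand{\ac}{\text{\textexclamdown}}
\newcommand{\susp}{{\uparrow}}
\newcommand{\desusp}{{\downarrow}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathit{can}}
\newcommand{\bo}{\hat 0}
\newcommand{\tp}{\hat 1}

\title{Koszulity over operadic categories:\\ duality and the Cohen--Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition, valid over any field, for a
quadratic operad over an operadic category to be Koszul in the sense of
Batanin and Markl. It implies that a quadratic operad is Koszul if and only if
its Koszul dual is, as they conjectured. For the terminal operad the condition
says that the operadic category is Cohen--Macaulay. We recover the Koszulity
of the operads governing the usual operad-like structures, now in every
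characteristic, and prove it for the operad governing pre-permutads. We also
construct categories of genus-graded graphs whose terminal operads are binary
quadratic but not Koszul, or Koszul exactly in characteristic different
from~$2$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The minimal model of a Koszul algebra can be read off from its presentation.
This idea of Priddy~\cite{Pr} was carried over to operads by Ginzburg and
Kapranov~\cite{GK}. Operads and their relatives are in turn algebras for
operads of a more general kind, which live over operadic
categories~\cite{duodel}. Batanin and Markl~\cite{BM1,BM2} defined quadratic
operads, Koszul duals and Koszulity at this level. Their main
result~\cite[Theorem~9.6]{BM2} says that, in characteristic zero, four terminal
operads are Koszul: those governing modular, cyclic and ordinary operads, and
wheeled properads. The proof compares cobar constructions with the cellular
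chains of the polytopes used in~\cite{BMO}, so it is tied to these examples.
In~\cite[Remark~9.5]{BM2} they conjectured that a quadratic operad is Koszul
if and only if its Koszul dual is.

Other sufficient conditions are known, mostly in the parallel languages of
groupoid-colored operads and Feynman categories. Ward~\cite{Wa} treated modular
operads, and Markl~\cite{Ma} treated permutads. Kaufmann and Ward~\cite{KW}
proved that every cubical Feynman category is Koszul in characteristic zero.
Stoeckl~\cite{Sto} gave a Gr\"obner basis test and applied it to PROPs and
wheeled PROPs. He also identified the minimal model for properads with the
poset associahedra of Galashin~\cite{Ga}.

Our aim is a condition which is necessary as well as sufficient, for all
operadic categories over which~\cite{BM2} defines Koszulity. The morphisms out
of an object $X$ of such a category $\OO$ form, up to isomorphism, a finite
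category $\CC_X$ with an initial and a terminal object. Decorating its
morphisms by an operad $\oM$ gives an associative algebra $A_X(\oM)$. We prove
the following over an arbitrary field.
\begin{itemize}
\item A quadratic operad $\oM$ is Koszul if and only if all the algebras
$A_X(\oM)$ are Koszul, and this happens if and only if $\oM^!$ is Koszul
(Theorem~\ref{main}). This settles the conjecture.
\item The terminal operad $\term_\OO$ is quadratic and Koszul if and only if
the categories $\CC_X$ are Cohen--Macaulay. Its Koszul dual is then their top
cohomology (Theorem~\ref{CM}).
\item Every finite bounded poset with at least four elements occurs as $\CC_X$
in a full operadic subcategory of genus-graded graphs
(Theorem~\ref{universal}). Hence a binary quadratic terminal operad need not be
Koszul, and its Koszulity may depend on the characteristic
(Corollary~\ref{surface}).
\end{itemize}
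In the four cases of~\cite[Theorem~9.6]{BM2} each $\CC_X$ is a Boolean lattice,
which is the counterpart here of the cubical condition of~\cite{KW}. The
general criterion also shows that the non-terminal operad for pre-permutads
introduced in~\cite{BM2} is Koszul (Theorem~\ref{pp}).

The method has classical models. For ordinary operads, the passage to a
quadratic linear category is due to Ginzburg and Kapranov~\cite[\S4.1]{GK}. The
link between Koszul operads and partition posets is due to Fresse~\cite{Fr} and
to Vallette~\cite{Va}, who proved a Cohen--Macaulay criterion for basic set
operads. The corresponding criterion for incidence algebras was found by
Polo~\cite{Po} and Woodcock~\cite{Wo}, and extended to categories by
Quinn~\cite{Qu} and by Favero and Layeghi~\cite{FL}. What we add is the link
between these ideas and the free operads and cobar constructions
of~\cite{BM2}.

\subsection*{Plan of the paper}

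Section~\ref{s1} collects the definitions and results that we quote.
Section~\ref{s2} introduces the categories $\CC_X$. In Section~\ref{s3} we
construct the algebras $A_X(\oM)$ and find their presentations. The criterion
and the duality theorem are proved in Section~\ref{s4}, and specialized to
terminal operads in Section~\ref{s5}. Section~\ref{s6} contains examples and
Section~\ref{s7} counterexamples.

\medskip\noindent{\bf Conventions.}
The ground field $\kk$ is arbitrary. We use homological grading and the Koszul
sign rule, and write $\susp$ and $\desusp$ for suspension and desuspension.
Linear duals are taken degree-wise and reverse degrees. A family of graded
spaces is of \emph{finite type} if its members are finite-dimensional in each
degree, and are either all bounded below or all bounded above.

\section{Recollections}\label{s1}

The first two parts of this section summarize what we need
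from~\cite{BM1,BM2}. The third concerns associative algebras.

\subsection{Operadic categories}

An operadic category $\OO$ has a cardinality functor $|{-}|$ to finite
ordinals. An object is \emph{local terminal} if it is terminal in its connected
component. One such object is chosen in each component and called
\emph{trivial}; we write $!_T:T\to U$ for the morphism to it. A morphism
$f:T\to S$ has fibers $f^{-1}(j)\in\OO$, $j\in|S|$, and the fibers of
identities are trivial. Given also $g:S\to R$ and $i\in|R|$, there is an
induced morphism $f_i:(gf)^{-1}(i)\to g^{-1}(i)$. This defines a functor
$\OO/R\to\OO$, which is the domain functor if $R$ is trivial. Finally, for
$j\in|S|$, $i=|g|(j)$ and $k:T'\to T$,
\begin{equation}\label{fibers}
f^{-1}(j)=f_i^{-1}(j)\qquad\text{and}\qquad k_j=(k_i)_j .
\end{equation}
A morphism $f$ is a \emph{quasibijection} if its fibers are trivial, and
\emph{ordered} if $|f|$ preserves the order.

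\begin{assu}\label{A}
Throughout the paper, $|f|$ is surjective for each morphism $f$ of $\OO$, and
the following hold.
\begin{itemize}
\item[\sf QBI] Quasibijections are invertible.
\item[\sf Fac] Each morphism is of the form $\phi\sigma$, with $\phi$ ordered
and $\sigma$ a quasibijection.
\item[\sf BU] Given an ordered $f':S'\to T'$, a quasibijection
$\sigma:T'\to T''$ and a morphism out of each fiber of $f'$, there is a unique
factorization $\sigma f'=f''\pi$ with $f''$ ordered and $\pi$ inducing the
given morphisms on fibers.
\item[\sf UFib] If $u$ is local terminal and $T\to u$ has fiber $T$, then $u$
is trivial.
\item[\sf SGrad] Objects have grades $e(T)\in\mathbb N$ with
$e(T)=e(S)+\sum_je(f^{-1}(j))$ for each $f:T\to S$, and $f$ is invertible if
and only if $e(T)=e(S)$.
\item[\sf Rig] If $\sigma\phi=\phi$ with $\phi$ ordered and $\sigma$
invertible, then $\sigma=\id$.
\item[\sf Fin] Each coslice category $X/\OO$ has finitely many isomorphism
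classes of objects.
\end{itemize}
\end{assu}

These are the conditions under which both the Koszul dual and the cobar
construction are defined in~\cite[Sections~4 and~8]{BM2}; for {\sf Fin} see
Remark~\ref{finite}. The objects of grade $0$ are the local terminal ones. A
morphism is \emph{elementary} if it is ordered, one of its fibers has positive
grade, and the others are trivial.

\subsection{Operads and their Koszul duals}

By an \emph{operad} we mean a strictly unital $1$-connected Markl $\OO$-operad
in graded or dg vector spaces. It is a presheaf $\oP$ on the isomorphisms of
$\OO$, with products $\circ_\phi$ indexed by elementary morphisms.
By~\cite[Theorem~6.5]{BM1}, the category of these operads is isomorphic to the
category of strictly unital $1$-connected $\OO$-operads in the sense
of~\cite{duodel}. So $\oP$ has associative and unital composition laws
\[
\gamma_f:\oP(S)\ot\oP(f)\longrightarrow\oP(T),\qquad
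\oP(f):=\bigotimes_{j\in|S|}\oP(f^{-1}(j)),
\]
for all $f:T\to S$, with the following properties.
\begin{itemize}
\item[(O1)] On local terminal objects, $\oP$ is the constant presheaf $\kk$.
\item[(O2)] $\gamma_\omega=\omega^*$ if $\omega$ is invertible, and
$\gamma_\phi=\circ_\phi$ if $\phi$ is elementary.
\item[(O3)] If $u$ is local terminal and $f:T\to u$ has fiber $F$, then
$\oP(F)=\oP(T)$ and $\gamma_f$ is the identity.
\end{itemize}
A \emph{collection} is a presheaf $V$ on the isomorphisms of $\OO$ which
vanishes in grade $0$ and satisfies $V(F)=V(T)$ in the situation of (O3),
compatibly with isomorphisms over $u$.

The free operad $\Free(V)=\bigoplus_{k\ge0}\Free^k(V)$ on a collection is
described in~\cite[Theorem~3.16]{BM2} and its proof. A \emph{labeled tower} of
height $k\geq1$ is a sequence
\begin{equation}\label{tower}
X\xrightarrow{\ \ell\ }T_0\xrightarrow{\ \tau_1\ }T_1\longrightarrow\cdots
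\xrightarrow{\ \tau_k\ }T_k=U
\end{equation}
with $\ell$ invertible, $U$ trivial, and $\tau_s$ elementary with nontrivial
fiber $t_s$. The space $\Free^k(V)(X)$ is the sum of the spaces
$V(t_k)\ot\cdots\ot V(t_1)$ over all such towers, modulo two kinds of
identifications.
\begin{itemize}
\item[(F1)] Isomorphisms $\sigma_s:T'_s\to T''_s$ with $\sigma_0\ell'=\ell''$
and $\sigma_s\tau'_s=\tau''_s\sigma_{s-1}$. The decoration of $\tau''_s$ is
pulled back along the map of fibers induced by $\sigma_{s-1}$.
\item[(F2)] Suppose that $\tau_{s+1}\tau_s$ has two nontrivial fibers. These
are then $t_s$ and $t_{s+1}$, on which $\tau_s$ induces $!_{t_s}$ and the
identity. The two steps may be performed in the other order, with the same
composite and with the decorations transposed.
\end{itemize}
The class of $v_k\ot\cdots\ot v_1$ equals the composite
\begin{equation}\label{class}
\ell^*\big((\cdots(v_k\circ_{\tau_{k-1}}v_{k-1})\cdots)\circ_{\tau_1}v_1\big).
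\end{equation}

An operad is \emph{weighted} if it has an extra grading
$\oP=\bigoplus_{n\geq 0}\oP^n$, additive under composition, whose weight $0$
part consists exactly of the components of grade $0$. A \emph{quadratic} operad
is a weighted operad $\oM=\Free(E)/(R)$, where $E$ is a collection of finite
type in weight $1$ and $R\subset\Free^2(E)$ is a subcollection. Its
\emph{Koszul dual} is
\[
\oM^!=\Free\big((\susp E)^*\big)/(R^\perp).
\]
Here the weight two parts of both free operads are sums over isomorphism
classes of towers of height $2$, and corresponding summands are paired by
evaluation. The degree convention of~\cite{BM2} differs from ours by even
shifts, which affect no sign.

Put $\oM^\ac:=(\oM^!)^*$. The dual dg operad $\D(\oM^!)$ is freely generated by
the spaces $\desusp\oM^\ac(X)$, $e(X)>0$. Its differential is the derivation
given on generators by
\begin{equation}\label{cobar}
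\partial(\desusp c)=\sum_{(\ell,\tau)}\sum(-1)^{|c'|}\,
\ell^*(\desusp c'\circ_\tau\desusp c'').
\end{equation}
The outer sum runs over representatives of the isomorphism classes of labeled
towers of height $2$, and $c\mapsto\sum c'\ot c''$ is the transpose of the
operation $\ell^*\circ_\tau$ of $\oM^!$. The canonical map of dg operads
$\can:\D(\oM^!)\to(\oM,0)$ identifies the generators of weight $1$ with $E$ and
kills the others. The operad $\oM$ is \emph{Koszul} if each component of $\can$
is a quasi-isomorphism~\cite[Sections~8 and~9]{BM2}.

Although~\cite{BM2} works in characteristic zero, these constructions involve
no division. The identity $\partial^2=0$ is proved there by cancelling terms in
pairs. The identity $\can\,\partial=0$ needs checking only on generators of
weight $2$, and $\partial$ maps those into $R$.

\subsection{Koszul algebras}\label{algebras}

Let $A=\bigoplus_{n\ge0}A^n$ be a weight-graded associative algebra in graded
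vector spaces, with $A^0$ a finite product of copies of $\kk$. Tensor products
of $A^0$-bimodules are taken over $A^0$. Let $W$ be the kernel of
$A^1\ot A^1\to A^2$, and put $qA:=T(A^1)/(W)$. The algebra is \emph{quadratic}
if $qA\to A$ is an isomorphism. Let
$\BB(A)=\bigoplus_r(\susp A^{>0})^{\ot r}$ be the bar complex, and let $H_r$
denote its homology in tensor length $r$. The algebra is \emph{Koszul} if
$H_r\BB(A)$ is concentrated in weight $r$ for each $r$.

For $A$ quadratic with $A^1$ of finite type, put
$A^!:=T((\susp A^1)^*)/(W^\perp)$. We dualize separately for each pair of
primitive idempotents, without reversing the order of tensor factors. The
\emph{Koszul complex} is $\Kos(A)=(A^!)^*\ot A$, with
\begin{equation}\label{koszuld}
d(c\ot a)=\sum(-1)^{|c'|}\,c'\ot\kappa(c'')a .
\end{equation}
Here $c\mapsto\sum c'\ot c''$ is the transpose of the product of $A^!$, while
$\kappa$ is the desuspension $\susp A^1\to A^1$ in weight $1$ and zero
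otherwise.

The following facts are standard. See~\cite[Section~2]{BGS}
and~\cite[Chapters~1--3]{PP}, and~\cite[Chapter~3]{LV} for the signs caused by
the internal grading.

\begin{theorem}\label{classical}
\begin{enumerate}
\item[(i)] $A$ is quadratic if and only if $H_1\BB(A)$ and $H_2\BB(A)$ are
concentrated in weights $1$ and $2$, respectively.
\item[(ii)] A quadratic algebra is Koszul if and only if $\Kos(A)$ is acyclic
in positive weights. In that case $H\BB(A)\cong(A^!)^*$.
\item[(iii)] A quadratic algebra $A$ is Koszul if and only if $A^!$ is.
\item[(iv)] The constructions $q$, $\Kos$ and $H\BB$ take tensor products of
algebras over $\kk$ to tensor products.
\end{enumerate}
\end{theorem}

\section{Factorization categories}\label{s2}

In this section we show that to factorize a morphism is the same as to
factorize each of its fibers.

For $g:T\to R$ in $\OO$, let $\Fact(g)$ be the category of factorizations
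$T\xrightarrow{f}S\xrightarrow{h}R$ of $g$. A morphism $(f,h)\to(f',h')$ is a
morphism $k$ of $\OO$ with $kf=f'$ and $h'k=h$. Notice that
$\Fact(!_X)=X/\OO$.

\begin{definition}
Let $\CC_g$ be a skeleton of $\Fact(g)$, with initial object $\bo$ and terminal
object $\tp$. If $g$ is not invertible, we choose $\bo=(\id,g)$ and
$\tp=(g,\id)$. Put $\CC_X:=\CC_{!_X}$, and write its objects as $x:X\to S_x$.
\end{definition}

\begin{lemma}\label{rigid}
\begin{enumerate}
\item[(i)] Every endomorphism in $\Fact(g)$ is an identity.
\item[(ii)] The factorizations inside $\CC_g$ of a morphism $k$ of $\CC_g$ form
a skeleton of $\Fact(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An endomorphism $\omega$ of $(f,h)$ is invertible by {\sf SGrad}. Write
$f=\phi\sigma$ as in {\sf Fac}. Since $\sigma$ is invertible, $\omega f=f$
gives $\omega\phi=\phi$, so $\omega=\id$ by {\sf Rig}.

A factorization of $k$ in $\OO$ is the same as a factorization in $\Fact(g)$.
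Its middle object is isomorphic to exactly one object of $\CC_g$, and the
isomorphism is unique by (i). This proves (ii).
\end{proof}

In particular, the morphisms out of $x$ in $\CC_X$ correspond to the objects of
$\CC_{S_x}$, so $\CC_X$ is a finite category. Each of its non-identity
morphisms lowers the grade.

\begin{lemma}\label{product}
If $g$ has fibers $F_1,\dots,F_n$, then the functor
\[
\Fact(g)\longrightarrow F_1/\OO\times\cdots\times F_n/\OO,\qquad
(f,h)\mapsto(f_i)_i,\quad k\mapsto(k_i)_i,
\]
is an equivalence. Hence $\CC_g\cong\CC_{F_1}\times\cdots\times\CC_{F_n}$.
\end{lemma}

\begin{proof}
Write $g=\phi\sigma$ as in {\sf Fac}. Precomposition with the isomorphisms
$\sigma$ and $\sigma_i$ identifies the functors for $\phi$ and for $g$, so we
may assume that $g$ is ordered. By {\sf Fac} and {\sf QBI}, each factorization
is isomorphic to one with $h$ ordered. On such factorizations the functor is
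bijective, by {\sf BU}.

Let $(f,h)$ and $(f',h')$ be two of them, and let
$\lambda_i:h^{-1}(i)\to h'^{-1}(i)$ satisfy $\lambda_if_i=f'_i$. By {\sf BU}
there is a unique factorization $h=h''k$ with $h''$ ordered and
$k_i=\lambda_i$. The factorizations $(kf,h'')$ and $(f',h')$ of $g$ induce the
same maps of fibers, so they coincide. Thus $(\lambda_i)_i$ lifts to a unique
morphism $(f,h)\to(f',h')$.
\end{proof}

\begin{definition}
A morphism $h$ is \emph{simple} if exactly one of its fibers has positive
grade. If $F$ is that fiber and $V$ is a collection, we put
$V\langle h\rangle:=V(F)$.
\end{definition}

By~\eqref{fibers}, composing with an isomorphism on either side only permutes
the grades of the fibers. It therefore preserves simple morphisms.

\begin{lemma}\label{simple}
Each simple morphism equals $\tau\ell$ with $\tau$ elementary and $\ell$
invertible.
\end{lemma}

\begin{proof}
By {\sf Fac} and {\sf QBI} we may assume that the morphism is ordered. Apply
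{\sf BU} with the identity on the fiber of positive grade, and with $!_u$ on
each other fiber $u$. This gives a factorization $\tau\ell$ with $\tau$
elementary. The fibers of $\ell$ have grade $0$ by~\eqref{fibers}, so $\ell$ is
invertible.
\end{proof}

\begin{remark}\label{finite}
By Lemma~\ref{simple}, the isomorphism classes of labeled towers of height $2$
under $X$ are the simple objects $x\ne\tp$ of $\CC_X$.
In~\cite[Section~8]{BM2} they are assumed to be finite in number. This is
equivalent to {\sf Fin}. Indeed, by Lemma~\ref{product} every non-invertible
morphism out of $X$ factors through a simple one, and induction on $e(X)$
applies.
\end{remark}

\section{Algebras associated to an operad}\label{s3}

We now attach associative algebras to an operad. The goal of the section is to
show that this respects quadratic presentations and Koszul duals.

\subsection{The construction}

For an operad $\oP$ and morphisms $T\xrightarrow{f}S\xrightarrow{g}R$, consider
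the product
\[
\oP(g)\ot\oP(f)\cong\bigotimes_{i\in|R|}\oP(g^{-1}(i))\ot\oP(f_i)
\xrightarrow{\ \bigotimes\gamma_{f_i}\ }\oP(gf),\qquad b\ot a\mapsto b\cdot a.
\]
By~\eqref{fibers}, its associativity and unitality are those of $\oP$, applied
in each fiber of the total composite. We obtain a linear category $\Cat(\oP)$
with the objects of $\OO$ and with morphism spaces
$\bigoplus_{f:T\to S}\oP(f)$. For $b\in\oP(!_S)=\oP(S)$ one has
$b\cdot a=\gamma_f(b\ot a)$.

If $\sigma$ is invertible, then $\oP(\sigma)=\kk$, and we denote its element
$1$ by $[\sigma]$. By (O1)--(O3), $[\sigma][\omega]=[\sigma\omega]$, right
multiplication by $[\omega]$ acts on $\oP(f)$ as $\bigotimes_i\omega_i^*$, and
left multiplication by $[\sigma]$ only permutes the tensor factors. Hence, for
a subcollection $V$ of $\oP$ and $h$ simple,
\begin{equation}\label{conj}
[\sigma]\cdot V\langle h\rangle\cdot[\omega]=V\langle\sigma h\omega\rangle .
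\end{equation}

\begin{definition}
The algebra $A_g(\oP)$ is the sum $\bigoplus_h\oP(h)$ over all morphisms $h$ of
$\CC_g$. Its product is that of $\Cat(\oP)$ on composable pairs and zero on the
others. We put $A_X(\oP):=A_{!_X}(\oP)$.
\end{definition}

The algebra is functorial in $\oP$. Two skeleta are related by unique
isomorphisms $\sigma$, and conjugation by the elements $[\sigma]$ identifies
the resulting algebras. If $\oP$ is weighted, then $A_g(\oP)$ is an algebra as
in Subsection~\ref{algebras}, with one primitive idempotent for each object of
$\CC_g$. If $e(X)=0$, then $A_X(\oP)=\kk$.

\begin{lemma}\label{tensor}
If $g$ has fibers $F_1,\dots,F_n$, then
$A_g(\oP)\cong A_{F_1}(\oP)\ot_\kk\cdots\ot_\kk A_{F_n}(\oP)$, naturally
in~$\oP$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{product}. For a morphism $k$ of $\Fact(g)$, the first
equality in~\eqref{fibers} gives $\oP(k)\cong\bigotimes_i\oP(k_i)$. The second
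shows that the products on both sides are tensor products of the same
composition laws.
\end{proof}

Let $\oP$ be weighted. Tensor powers of $A_g(\oP)$ are spanned by decorated
chains of composable morphisms. Taking the composite of a chain grades each
object $Z$ constructed in Subsection~\ref{algebras} by the morphisms of
$\CC_g$. We write $Z(h)$ for the component of $h$, and call $Z(\bo\to\tp)$ the
\emph{top component}.

By Lemma~\ref{rigid}(ii), chains with composite $h$ are the same as chains from
$\bo$ to $\tp$ in $\CC_h$. So $Z(h)$ is the top component of the same
construction applied to $A_h(\oP)$. If $h$ has fibers $F_1,\dots,F_n$, then
Lemma~\ref{tensor} and Theorem~\ref{classical}(iv) give
\begin{equation}\label{local}
Z\big(A_X(\oP)\big)(h)\cong\bigotimes_{i=1}^nZ\big(A_{F_i}(\oP)\big)(\bo\to\tp)
\end{equation}
for $Z=q$ and $Z=H\BB$, and also for $Z=\Kos$ when the algebras are quadratic.

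For $A=A_X(\oP)$, the space $A^1$ is the sum of the spaces
$\oP^1\langle h\rangle$ over the simple morphisms $h$. So $(A^1\ot A^1)(h)$
vanishes unless $h$ has one or two fibers of positive grade. If it has two, say
$F$ and $G$, then by Lemma~\ref{tensor}
\begin{equation}\label{two}
(A^1\ot A^1)(h)=\big(\oP^1(F)\ot\oP^1(G)\big)\oplus\big(\oP^1(G)\ot\oP^1(F)\big),
\end{equation}
and $W(h)$ is spanned by the \emph{commutators}
$a\ot b-(-1)^{|a||b|}b\ot a$.

\subsection{Free operads}

\begin{proposition}\label{free}
Let $\oP=\Free(V)$ and $A=A_X(\oP)$.
\begin{enumerate}
\item[(i)] If $h$ is simple, then the product
$(A^1\ot A^1)(h)\to\Free^2(V)\langle h\rangle$ is an isomorphism.
\item[(ii)] The algebra $A$ is quadratic, and its relations are the
commutators.
\item[(iii)] If $e(X)>0$, then the product induces an isomorphism
\[
\bigoplus_{x\in\CC_X,\ x\neq\tp}V(S_x)\ot\oP(x)\xrightarrow{\ \cong\ }\oP(X).
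\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $e(X)>0$. Consider a tower~\eqref{tower} with decorations
$v_s\in V\langle\tau_s\rangle$. Let $x_s\in\CC_X$ represent
$\tau_s\cdots\tau_1\ell$, and let $\alpha_s:T_s\to S_{x_s}$ be the unique
isomorphism under $X$. Thus $\alpha_0=\ell^{-1}$ and $\alpha_k=\id$. Put
\[
\nu(v_k\ot\cdots\ot v_1):=
[\alpha_k]v_k[\alpha_{k-1}^{-1}]\ot\cdots\ot[\alpha_1]v_1[\alpha_0^{-1}]
\ \in\ (A^1)^{\ot k}(\bo\to\tp).
\]
These tensors span $(A^1)^{\ot k}(\bo\to\tp)$. Indeed, let $h_1,\dots,h_k$ be a
chain of simple morphisms from $\bo$ to $\tp$. Start with $\alpha_k=\id$ and
use Lemma~\ref{simple} to write $\alpha_s^{-1}h_s=\tau_s\alpha_{s-1}^{-1}$ for
$s=k,\dots,1$. This produces a labeled tower that is sent to the given chain,
and~\eqref{conj} shows that all decorations are obtained.

In $\Cat(\oP)$, the identification (F1) reads
$v''_s[\sigma_{s-1}]=[\sigma_s]v'_s$. Since $\alpha'_s=\alpha''_s\sigma_s$ by
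uniqueness, it does not change $\nu$. In the situation of (F2), the product
$v_{s+1}\cdot v_s$ places the two decorations on the two nontrivial fibers of
$\tau_{s+1}\tau_s$. The interchanged pair, with its Koszul sign, has the same
product. So (F2) changes $\nu$ by an element of $(W)$.

We thus have a surjection $\nu:\oP(X)\to qA(\bo\to\tp)$. Its composite with the
product $qA(\bo\to\tp)\to\oP(X)$ sends the class of a tower to
$v_k\cdots v_1[\ell]$, which is that same class by~\eqref{class}. Hence
$qA\to A$ is bijective on the top component. This holds for every $X$, so $A$
is quadratic by~\eqref{local}.

For $k=2$ there are no identifications (F2), so the same argument applies to
$(A^1\ot A^1)(\bo\to\tp)$ itself. This gives (i) for the top morphism, and
Lemma~\ref{tensor} gives it for every simple $h$. Together with~\eqref{two},
this completes the proof of (ii).

For (iii), separating the leftmost factor gives
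\[
T(A^1)(\bo\to\tp)=\bigoplus_{x\ne\tp}V(S_x)\ot T(A^1)(\bo\to x).
\]
Each morphism $x\to\tp$ with $x\neq\tp$ is simple, so $W(x\to\tp)=0$ by (i).
Therefore no relation involves the leftmost factor, and the top component of
$(W)$ is $\bigoplus_xV(S_x)\ot(W)(\bo\to x)$. Pass to the quotient and
apply~(ii).
\end{proof}

\subsection{Quadratic operads}

\begin{proposition}\label{quadratic}
Let $\oM=\Free(E)/(R)$ be a quadratic operad.
\begin{enumerate}
\item[(i)] The algebra $A_X(\oM)$ is quadratic. Its relations are the
commutators and the spaces $R\langle h\rangle$ for $h$ simple.
\item[(ii)] There is an isomorphism $A_X(\oM^!)\cong A_X(\oM)^!$ which is the
identity on generators.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\oP=\Free(E)$. Let $\oJ$ be the two-sided ideal of $\Cat(\oP)$ generated
by the spaces $R\langle h\rangle$, and put $J(T):=\oJ(!_T)\subset\oP(T)$.
By~\eqref{conj}, $\oJ(g)$ is the top component of the ideal that these spaces
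generate in $A_g(\oP)$. Under Lemma~\ref{product}, a simple morphism is simple
in one factor and an identity in the others. So Lemma~\ref{tensor} gives, for
$g$ with fibers $F_1,\dots,F_n$,
\begin{equation}\label{ideal}
\oJ(g)=\sum_{i=1}^n\oP(F_1)\ot\cdots\ot J(F_i)\ot\cdots\ot\oP(F_n).
\end{equation}
Since $\gamma_f(b\ot a)=b\cdot a$, it follows that $J$ is an ideal of the
operad $\oP$. It contains $R$. It is contained in $(R)$ because the functor
$\Cat(\oP)\to\Cat(\oM)$ kills the generators of $\oJ$. Thus $J=(R)$,
and~\eqref{ideal} is the kernel of $\oP(g)\to\oM(g)$. Now (i) follows from
Proposition~\ref{free}.

By (i), both algebras in (ii) are quadratic on the same generators. We compare
their relations in each component $h$. If $h$ is simple, then
Proposition~\ref{free}(i) identifies the pairing used for algebras with the one
used for operads. So both spaces of relations equal
$R^\perp\langle h\rangle$. In the situation of~\eqref{two}, the double
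suspension of a commutator is
\[
(-1)^{|a|}\big(\susp a\ot\susp b+(-1)^{(|a|+1)(|b|+1)}\,\susp b\ot\susp a\big).
\]
Its two terms lie in different summands. So, in every characteristic, the
annihilator of these elements is spanned by the commutators of the dual
generators.
\end{proof}

\begin{corollary}\label{recognition}
A weighted operad $\oM$ with $\oM^1$ of finite type is quadratic if and only if
all the algebras $A_X(\oM)$ are quadratic.
\end{corollary}

\begin{proof}
One implication is Proposition~\ref{quadratic}(i). For the other, let $R$ be
the kernel of $\Free^2(\oM^1)\to\oM^2$ and put $q\oM:=\Free(\oM^1)/(R)$. By
Propositions~\ref{free}(i) and~\ref{quadratic}(i), $A_X(q\oM)=qA_X(\oM)$. The
map $q\oM(X)\to\oM(X)$ is the top component of $qA_X(\oM)\to A_X(\oM)$.
\end{proof}

\section{Koszulity and duality}\label{s4}

In this section we compare the cobar construction of~\cite{BM2} with the Koszul
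complexes of the algebras $A_X(\oM)$. Write $\BB_\oM(X)$ and $\Kos_\oM(X)$ for
the top components of the bar and Koszul complexes of $A_X(\oM)$. By
Proposition~\ref{quadratic}(ii),
\[
\Kos_\oM(X)=\bigoplus_{x\in\CC_X}\oM^\ac(S_x)\ot\oM(x).
\]

\begin{theorem}\label{main}
Let $\OO$ fulfill Assumptions~\ref{A}, and let $\oM$ be a quadratic
$\OO$-operad over any field. The following are equivalent.
\begin{enumerate}
\item[(i)] The operad $\oM$ is Koszul.
\item[(ii)] The complex $\Kos_\oM(X)$ is acyclic whenever $e(X)>0$.
\item[(iii)] The algebra $A_X(\oM)$ is Koszul for each $X$.
\item[(iv)] The homology $H_r\BB_\oM(X)$ is concentrated in weight $r$, for all
$X$ and $r$.
\item[(v)] The operad $\oM^!$ is Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (i) and (ii) are equivalent. Put $\oP=\D(\oM^!)$ and let
$e(X)>0$. The summand of $\Kos_\oM(X)$ indexed by $\tp$ is the subcomplex
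$\oM(X)$. Desuspending the quotient gives
\[
L(X)=\bigoplus_{x\ne\tp}\desusp\oM^\ac(S_x)\ot\oM(x),\qquad
d(\desusp c\ot a)=\sum(-1)^{|c'|}\,\desusp c'\ot\can(\desusp c'')\cdot a .
\]
For the summand indexed by $x$, the sum runs over the simple morphisms
$h:x\to y$ of $\CC_X$ with $y\neq\tp$, and
$c'\ot c''\in\oM^\ac(S_y)\ot\oM^\ac\langle h\rangle$. This agrees
with~\eqref{koszuld} because $\kappa=\can\,\desusp$ vanishes outside weight
$1$, and weight $1$ occurs only on simple morphisms. Up to the sign convention
for cones, $\Kos_\oM(X)$ is the mapping cone of
\[
\epsilon:L(X)\to\oM(X),\qquad\epsilon(\desusp c\ot a)=\can(\desusp c)\cdot a.
\]

On the other hand, Proposition~\ref{free}(iii) gives
\[
\oP(X)=\bigoplus_{x\ne\tp}\desusp\oM^\ac(S_x)\ot\oP(x).
\]
By Lemma~\ref{rigid}(ii) and Remark~\ref{finite}, the morphisms $h$ above
represent the towers of height $2$ under $S_x$. So~\eqref{cobar} and the
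derivation rule yield
\begin{equation}\label{dP}
\partial(\desusp c\ot a)=\sum(-1)^{|c'|}\,\desusp c'\ot(\desusp c''\cdot a)
-(-1)^{|c|}\,\desusp c\ot\partial a,
\end{equation}
with the same range of summation. Since $\can\,\partial=0$, the map
$\rho=\id\ot\can:\oP(X)\to L(X)$ is a chain map, and $\can_X=\epsilon\rho$.

Suppose that $\can_Y$ is a quasi-isomorphism whenever $e(Y)<e(X)$. Filter
$\oP(X)$ and $L(X)$ by $e(S_x)$. These filtrations are finite. The sum
in~\eqref{dP} and the differential of $L(X)$ lower $e(S_x)$. So the map of
associated graded complexes is the sum of the maps
\[
\id\ot\can:\desusp\oM^\ac(S_x)\ot\oP(x)\longrightarrow
\desusp\oM^\ac(S_x)\ot\oM(x),\qquad x\ne\tp .
\]
As $e(S_x)>0$, all fibers of $x$ have grade less than $e(X)$. By the K\"unneth
formula these maps are quasi-isomorphisms, hence so is $\rho$. Under our
supposition, therefore, $\can_X$ is a quasi-isomorphism if and only if
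$\epsilon$ is, that is, if and only if $\Kos_\oM(X)$ is acyclic. In grade $0$,
$\can$ is the identity of $\kk$. The equivalence of (i) and (ii) follows by
induction on the grade.

The part of $\Kos(A_X(\oM))$ of positive weight is the sum of its components
over the non-identity morphisms of $\CC_X$. Each such morphism has a fiber of
positive grade. So (ii) is equivalent to (iii) by~\eqref{local} and
Theorem~\ref{classical}(ii). Formula~\eqref{local} for $H\BB$ shows that (iii)
is equivalent to (iv).

Finally, apply the equivalence of (i) and (iii) to $\oM^!$. By
Proposition~\ref{quadratic}(ii), $\oM^!$ is Koszul if and only if all the
algebras $A_X(\oM)^!$ are. This is (iii), by Theorem~\ref{classical}(iii).
\end{proof}

Condition (iv) can be checked without knowing a presentation.

\begin{corollary}\label{diagonal}
A weighted operad $\oM$ with $\oM^1$ of finite type that satisfies
condition~(iv) is quadratic and Koszul.
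\end{corollary}

\begin{proof}
The algebras $A_X(\oM)$ are Koszul by~\eqref{local}, hence quadratic by
Theorem~\ref{classical}(i). Apply Corollary~\ref{recognition} and
Theorem~\ref{main}.
\end{proof}

The complex $\BB_\oM(X)$ makes sense for any dg operad, with $A^{>0}$ replaced
by the sum over the non-identity morphisms. It determines the generators of a
minimal model also when $\oM$ is not Koszul.

\begin{proposition}\label{minimal}
Let $(\Free(V),\partial)\to\oM$ be a component-wise quasi-isomorphism of dg
operads with $\partial V\subset\Free^{\ge2}(V)$. Then
$\susp V(X)\cong H\BB_\oM(X)$ whenever $e(X)>0$.
\end{proposition}

\begin{proof}
Put $\oP=(\Free(V),\partial)$. Filtering by tensor length shows that
$\BB_\oP(X)\to\BB_\oM(X)$ is a quasi-isomorphism. Now filter $\BB_\oP(X)$ by
the number of generators, which is at most $e(X)$. The associated graded
complex is the top component of the bar complex of $A=A_X(\Free(V))$, with no
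internal differential.

Let $N=\bigoplus_{x\ne\tp}A(x\to\tp)$, a right ideal of $A$. Up to suspension,
our complex is the summand at the object $\bo$ of the bar complex computing
$\mathrm{Tor}^A(N,A^0)$. By Proposition~\ref{free}(iii), applied to each $S_x$,
the module $N$ is free on $\bigoplus_{x\neq\tp}V(S_x)$. So the homology is
$\susp V(X)$. It lies in a single filtration degree, and the spectral sequence
collapses.
\end{proof}

\section{Terminal operads}\label{s5}

The terminal operad $\term_\OO$ has all components equal to $\kk$ and all
composition laws equal to the identity. For this operad Theorem~\ref{main}
becomes a topological statement.

For $e(X)>0$, let $\Delta(X)$ be the nerve of the category obtained from
$\CC_X$ by removing $\bo$ and $\tp$. A basis of $\BB_{\term_\OO}(X)$ in tensor
length $r$ consists of the chains $\bo\to x_1\to\cdots\to x_{r-1}\to\tp$ of
non-identity morphisms. The outer morphisms are determined by $x_1$ and
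$x_{r-1}$. So these chains are the nondegenerate $(r-2)$-simplices of
$\Delta(X)$, the bar differential is the simplicial one up to sign, and
\begin{equation}\label{nerve}
H_r\BB_{\term_\OO}(X)\cong\widetilde H_{r-2}(\Delta(X);\kk),
\end{equation}
where $\widetilde H_{-1}(\emptyset;\kk)=\kk$.

\begin{definition}
A non-identity morphism of $\CC_X$ is \emph{indecomposable} if it is not a
composite of two non-identity morphisms. The category $\OO$ is \emph{ranked}
if, for each $X$, all chains of indecomposable morphisms from $\bo$ to $\tp$ in
$\CC_X$ have the same length $r(X)$. It is \emph{Cohen--Macaulay} over $\kk$ if
it is ranked and
\[
\widetilde H_j(\Delta(X);\kk)=0\qquad\text{whenever } e(X)>0\text{ and }j<r(X)-2 .
\]
\end{definition}

If $\OO$ is ranked, then $\Delta(X)$ has dimension $r(X)-2$. Moreover,
Lemmas~\ref{rigid} and~\ref{product} give $r(T)=r(S)+\sum_jr(f^{-1}(j))$ for
$f:T\to S$. So $r$ is another grading satisfying {\sf SGrad}, and $\term_\OO$
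is a weighted operad with $\term_\OO(X)$ in weight $r(X)$.

\begin{theorem}\label{CM}
Let $\OO$ fulfill Assumptions~\ref{A}.
\begin{enumerate}
\item[(i)] The operad $\term_\OO$ has a quadratic presentation if and only if
$\OO$ is ranked and $\Delta(X)$ is connected whenever $r(X)\ge3$. The
generators are then the components of rank $1$.
\item[(ii)] The operad $\term_\OO$ is quadratic and Koszul if and only if $\OO$
is Cohen--Macaulay over $\kk$.
\item[(iii)] In that case $\term_\OO^!$ is Koszul as well, and for $e(X)>0$ the
space $\term_\OO^!(X)$ is $\widetilde H^{r(X)-2}(\Delta(X);\kk)$ placed in
degree $-r(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\term_\OO$ has a quadratic presentation. Each component is
one-dimensional and so has a definite weight. Every non-identity morphism of
$\CC_X$ thus gets a positive weight, additive under composition. Since
$A_X(\term_\OO)$ is generated in weight $1$, the indecomposable morphisms are
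exactly those of weight $1$. So $\OO$ is ranked and the weight is the rank. We
may therefore assume from now on that $\OO$ is ranked and that $\term_\OO$ is
weighted by rank.

Put $A=A_X(\term_\OO)$. Then $H_1\BB(A)$ is spanned by the indecomposable
morphisms, so it has weight $1$. By~\eqref{local} and~\eqref{nerve}, a
component of $H_2\BB(A)$ of weight other than $2$ is either zero or of the form
$\widetilde H_0(\Delta(F);\kk)$ with $r(F)\geq3$. Each of these groups occurs,
for $X=F$. So (i) follows from Theorem~\ref{classical}(i) and
Corollary~\ref{recognition}.

The complex $\BB_{\term_\OO}(X)$ is concentrated in weight $r(X)$.
By~\eqref{nerve}, condition (iv) of Theorem~\ref{main} says precisely that
$\OO$ is Cohen--Macaulay. So (ii) follows from that theorem and
Corollary~\ref{diagonal}. Part (iii) follows from Theorem~\ref{main},
Proposition~\ref{quadratic}(ii) and Theorem~\ref{classical}(ii).
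\end{proof}

\begin{remark}
If all morphisms of $\OO$ are epimorphisms, then each $\CC_X$ is a poset. Its
intervals are products of posets $\CC_F$, so our condition says that every
$\CC_X$ is a Cohen--Macaulay poset in the usual sense. For finite sets and
surjections these are the partition lattices, and we recover the picture
of~\cite{Fr,Va}.

For arbitrary $\OO$, Proposition~\ref{minimal} and~\eqref{nerve} show that the
generators of any minimal model of $\term_\OO$ satisfy
$V(X)_n\cong\widetilde H_{n-1}(\Delta(X);\kk)$ for $e(X)>0$.
\end{remark}

\section{Operad- and PROP-like structures}\label{s6}

We apply the criteria to categories of graphs, for whose definitions we refer
to~\cite[Sections~3 and~4]{BM1}. Let $\ggGrc$ be the category of connected
genus-graded ordered graphs. Up to an isomorphism of the target, a morphism out
of $\Gamma$ is the contraction $\Gamma\to\Gamma/I$ of a unique set $I$ of
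internal edges. Its fibers are the components obtained by cutting the remaining
edges. There is a morphism $\Gamma/I\to\Gamma/J$ under $\Gamma$ exactly when
$I\subset J$, and it is then unique. So $\CC_\Gamma$ is the Boolean lattice of
sets of internal edges.

\subsection{Operads, modular operads and wheeled properads}

The same description holds in the categories $\mathtt{Tr}$ of trees and $\RTr$
of rooted trees, in their planar versions, in the category $\Whe$ of connected
oriented graphs, and in the category $\mathtt{Dio}$ of simply connected
oriented graphs. For a graph with $n$ internal edges, $r(\Gamma)=n$ and
$\Delta(\Gamma)$ is the subdivided boundary of an $(n-1)$-simplex. So
Theorem~\ref{CM} gives:

\begin{corollary}
Over any field, the terminal operads of these categories and their Koszul duals
are Koszul. In particular, so is the operad governing odd modular operads.
\end{corollary}

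In characteristic zero this includes~\cite[Theorem~9.6]{BM2}; compare
also~\cite{KW,Wa}.

\subsection{Properads}

Non-Boolean examples arise by passing to subcategories.

\begin{lemma}\label{sub}
Let $\OO'$ be a full subcategory of $\OO$ containing all local terminal
objects. Suppose that, for each $f:T\to S$ in $\OO$ with $S\in\OO'$, one has
$T\in\OO'$ if and only if all fibers of $f$ lie in $\OO'$. Then $\OO'$ is an
operadic category fulfilling Assumptions~\ref{A}. Its category $\CC_X$ is the
full subcategory of that of $\OO$ on the objects $x$ with $S_x\in\OO'$.
\end{lemma}

\begin{proof}
The subcategory is closed under fibers. It is closed under isomorphisms, since
their fibers are local terminal. The morphism $f''$ produced by {\sf BU} has
its target and its fibers in $\OO'$, hence also its source. The other axioms
are inherited.
\end{proof}

Let $\mathtt{Pro}\subset\Whe$ consist of the graphs without oriented cycles,
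which are the pasting schemes of properads. Subgraphs of such graphs, and
substitutions of such graphs into one another, have no oriented cycles. So
Lemma~\ref{sub} applies.

\begin{proposition}
Over any field, $\term_{\mathtt{Pro}}$ is quadratic and Koszul, and it is
generated by the graphs with two vertices.
\end{proposition}

\begin{proof}
Let $\Gamma$ have $m\ge2$ vertices. Following Stanley~\cite{Sta}, consider the
cone of real functions $t$ on the vertices such that $\sum_vt_v=0$ and
$t_u\le t_v$ for each edge $u\to v$. It is pointed because $\Gamma$ is
connected, and has dimension $m-1$ because $\Gamma$ has no oriented cycle.

Its nonempty faces correspond, with the order reversed, to the sets $I(t)$ of
edges on which equality holds. The graph $\Gamma/I(t)$ has no oriented cycle,
since $t$ increases strictly along its edges. Conversely, if $\Gamma/I$ has no
oriented cycle, then it carries a strictly increasing function, so $I=I(t)$ for
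some $t$. Hence $\CC_\Gamma$ is dual to the face lattice of a polytope of
dimension $m-2$. So $r(\Gamma)=m-1$, $\Delta(\Gamma)$ is an $(m-3)$-sphere, and
Theorem~\ref{CM} applies.
\end{proof}

For the polytopal minimal model in the groupoid-colored setting,
see~\cite{Ga,Sto}.

\subsection{Pre-permutads}

The pre-permutads of Loday and Ronco~\cite{LR} are algebras over the
$\RTr$-operad $\mathfrak{pp}=\Free(E)/(R)$ of~\cite[Section~6.3]{BM2}. Here $E$
is $\kk$ on trees with one internal edge and zero elsewhere. For a tree $T$
with two internal edges, $\Free^2(E)(T)$ has a basis given by the two orders of
contraction. The space $R(T)$ is spanned by their difference if the edges form
a directed path, and is zero if they enter the same vertex.

A \emph{linear extension} of a rooted tree is a linear order on its vertices in
which each vertex other than the root comes after its parent.

\begin{theorem}\label{pp}
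Over any field, the operads $\mathfrak{pp}$ and $\mathfrak{pp}^!$ are Koszul.
The space $\mathfrak{pp}(T)$ has a basis indexed by the linear extensions
of~$T$.
\end{theorem}

\begin{proof}
Let $\oN(T)$ be the span of the linear extensions of $T$. Given $f:T\to S$ and
linear extensions of $S$ and of the fibers of $f$, concatenating the latter in
the order of the former gives a linear extension of $T$. This makes $\oN$ an
operad, weighted by the number of internal edges.

Clearly $\oN^1=E$. A directed path has one linear extension. A root $v$ with
two children $a,b$ has the linear extensions $vab$ and $vba$, which come from
the two orders of contraction. So the kernel of $\Free^2(E)\to\oN^2$ is $R$. It
now suffices to verify condition (iv) of Theorem~\ref{main} for $\oN$, since
Corollary~\ref{diagonal} then shows that $\oN\cong\mathfrak{pp}$ and that this
operad is Koszul.

Let $T$ have $n\geq1$ internal edges. A basis element of $\BB_\oN(T)$ is a
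chain $\emptyset=I_0\subsetneq\cdots\subsetneq I_r$ of sets of edges, ending
with the set of all internal edges, together with a linear extension of each
fiber of each step. The differential preserves the product $w$ of these
decorations, which is a linear extension of $T$. Let $Q_w$ be the poset of
those $I$ for which the fibers of $T\to T/I$ are intervals of $w$. A chain
admits decorations with product $w$ if and only if it lies in $Q_w$, and they
are then unique. Therefore
\[
H_r\BB_\oN(T)\cong\bigoplus_w\widetilde H_{r-2}\big(Q_w\setminus\{\bo,\tp\};\kk\big).
\]

Number the vertices $0,\dots,n$ according to $w$, and give the label $k$ to the
edge from the vertex $k$ to its parent $p(k)<k$. We claim that $I\in Q_w$ if
and only if
\begin{equation}\label{closed}
k\in I\ \text{ and }\ p(k)<j<k\quad\Longrightarrow\quad j\in I .
\end{equation}
If $I\in Q_w$, then such a vertex $j$ lies in the fiber containing $p(k)$ and
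$k$. It is not the first vertex of that fiber, so it is not its root, and
$j\in I$. Conversely, assume~\eqref{closed} and cut the sequence $0,\dots,n$
just before each $j\geq1$ not in $I$. Each $k\in I$ then lies in the same block
as $p(k)$, so the blocks are the fibers. This proves the claim.

Thus $Q_w$ is the lattice of order ideals of a partial order on
$\{1,\dots,n\}$. It is a distributive lattice of rank $n$, and so it is
Cohen--Macaulay over every field~\cite{Bj}. Hence $H_r\BB_\oN(T)=0$ for
$r\ne n$.
\end{proof}

\section{Terminal operads that are not Koszul}\label{s7}

The examples above might suggest that a quadratic terminal operad is always
Koszul, at least over a category of graphs. In this section we show that it is
not.

\begin{theorem}\label{universal}
Let $Q$ be a finite poset with a least and a greatest element, and with at
least four elements. There is a full operadic subcategory
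$\OO_Q\subset\ggGrc$ fulfilling Assumptions~\ref{A} whose categories $\CC_X$
are, up to isomorphism, exactly the closed intervals of $Q$. Its terminal
operad is quadratic and Koszul if and only if $Q$ is Cohen--Macaulay over
$\kk$.
\end{theorem}

\begin{proof}
Number the elements of $Q$ other than the least one by $1,\dots,n$, where
$n\ge3$. Send each $q\in Q$ to the set of numbered elements $\le q$. This
identifies $Q$ with a family of subsets of $\{1,\dots,n\}$ ordered by
inclusion. For any subset $I$, put $g(I):=\sum_{i\in I}2^i$.

For $I\subsetneq J\subset\{1,\dots,n\}$, a \emph{star of type} $(I,J)$ is the
following graph, with arbitrary orders. It has a central vertex of genus $g(I)$
carrying $n-|J|$ legs. For each $j\in J\setminus I$, this vertex is joined by
one edge to a univalent vertex of genus $2^j$. The star has total genus $g(J)$,
and its center has valency $n-|I|$.

If the center is univalent, then $|I|=n-1\ge2$, so its genus is not a power of
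$2$. Hence the center, and with it the type, can be read off from the graph.
Likewise, the total genus of a star with exactly one leg is not a power of $2$.

Let $\OO_Q$ consist of all corollas and all stars of type $(I,J)$ with
$I,J\in Q$. We check the hypothesis of Lemma~\ref{sub} for $f:T\to S$ with
$S\in\OO_Q$. It is clear if $f$ is invertible or $S$ is a corolla. So let $S$
have type $(L,J)$, and let $f$ be non-invertible.

Suppose that $T\in\OO_Q$. Then $T$ has type $(I,J)$ for some $I\in Q$, and $f$
contracts the edges indexed by $L\setminus I$. Its only fiber of positive grade
has type $(I,L)$, so all fibers lie in $\OO_Q$.

Conversely, suppose that all fibers lie in $\OO_Q$. A fiber over an outer
vertex has one leg and its total genus is a power of $2$, so it is a corolla.
The fiber over the center has total genus $g(L)$, so it has type $(I,L)$ with
$I\in Q$. Then $T$ has type $(I,J)$ and lies in $\OO_Q$.

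So Lemma~\ref{sub} applies. For $X$ of type $(I,J)$, the category $\CC_X$ is
the poset of all $L\in Q$ with $I\subset L\subset J$. For a corolla it is a
point. The last assertion now follows from Theorem~\ref{CM}.
\end{proof}

Recall that a quadratic operad is \emph{binary} if its generators lie in
grade~$1$.

\begin{corollary}\label{surface}
There are full operadic subcategories $\OO_1$ and $\OO_2$ of $\ggGrc$ which,
graded by rank, fulfill Assumptions~\ref{A} and have binary quadratic terminal
operads, such that $\term_{\OO_1}$ is Koszul over no field, while
$\term_{\OO_2}$ is Koszul if and only if $\operatorname{char}\kk\ne2$.
\end{corollary}

\begin{proof}
Let $Q$ be the poset of nonempty faces of a triangulated closed connected
surface $\Sigma$, with a least and a greatest element adjoined. It is graded of
rank $4$, so $\OO_Q$ is ranked. The open intervals of rank $3$ are circles,
namely the boundaries of triangles and the links of vertices. The open interval
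of rank $4$ is a subdivision of $\Sigma$.

By Theorem~\ref{CM}, $\term_{\OO_Q}$ is quadratic with generators of rank $1$,
and it is Koszul if and only if $H_1(\Sigma;\kk)=0$. Take the torus for $\OO_1$
and the real projective plane for $\OO_2$.
\end{proof}

\end{document}
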